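\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\begin{center}
{\Large\bf An optimal lifetime bound for the singlet enhanced\\[1mm]
Standard Model and other scalar sectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a lower bound on the tunnelling exponent $B$ of a metastable electroweak vacuum. It holds for the Standard Model with a real singlet, and for every other renormalizable scalar potential bounded from below, with any number of fields. The inputs are the largest quartic coupling $\Lambda$ along any direction, the height $\delta$ of the lowest pass out of the vacuum, and the depth $\epsilon$ of the true vacuum. We show that, for given $\Lambda$, $\delta$ and $\epsilon$, the single-field quartic potential has the smallest exponent, so the bound is optimal. We then bound that exponent in closed form. It follows that the familiar thin-wall estimate $2^{11}\pi^2\delta^3/(3\Lambda\epsilon^3)$ is always a lower bound, and that $\delta/\epsilon\ge0.1$ implies $B>499/\Lambda$, more than seventy times the thin-wall value at $\delta/\epsilon=0.1$. The singlet model is worked out with and without a $Z_2$-symmetry. Finally, we show that the criterion fails if the barrier is measured along the straight line between the minima.
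\end{abstract}

\section{Introduction}

A real gauge singlet $S$ added to the Standard Model (SM) can serve as dark matter or strengthen the electroweak (EW) phase transition. It can also produce a minimum of the potential deeper than the EW vacuum. The conditions under which this happens in the resulting model, SM+S, are known \cite{ekr,cdl}, and stability at high scales continues to be studied \cite{bosse}. When a deeper minimum exists, the model is viable only if the EW vacuum lives long enough. The decay rate per unit volume is of order $\mu^4e^{-B}$, where $\mu$ is the mass scale involved and $B$ is the action of the bounce \cite{coleman}. One needs $B\gtrsim400+4\ln(\mu/{\rm TeV})$ \cite{sarid}.

Ghosh, Kundu and Ray \cite{gkr} mapped the allowed parameter space of SM+S, including its metastable part. For the lifetime they took the single-field thin-wall formula
\begin{equation}
B_{\rm tw}=\frac{2^{11}\pi^2}{3\Lambda}\left(\frac{\delta}{\epsilon}\right)^3 ,
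\label{tw}
\end{equation}
used earlier for two Higgs doublets \cite{barroso}. Here $\Lambda$ is a quartic coupling, $\delta$ a barrier height, and $\epsilon$ the energy difference between the minima. They measured $\delta$ along the straight line between the minima, and kept the models with $\delta/\epsilon\ge1$. Such a test requires no differential equation to be solved. However, it involves two uncontrolled approximations, since the wall need not be thin and the path need not be straight.

Several controlled results exist. A straight path gives an upper bound on $B$ \cite{dasgupta,sarid}, which can exclude a model but cannot show that it is safe. Lower bounds have been obtained for quartic potentials with many fields \cite{aravind}, and by reduction to an effective single-field problem \cite{mow}. Sato and Takimoto \cite{st} proved $B\ge24/\lambda_{\rm cr}$, where $\lambda_{\rm cr}$ is the maximum of $-4V/|\chi|^4$ and both the fields $\chi$ and the potential $V$ are measured from the false vacuum. This becomes weak as the minima approach degeneracy. Brown \cite{brown} proved, for one field, that $B\ge27\pi^2\sigma_{\min}^4/(2\epsilon^3)$, where $\sigma_{\min}$ is the integral of $\sqrt{2V}$ across the barrier. This becomes weak away from degeneracy. More recently, the large-field regime, in which only the quartic terms matter, has been reduced to a single field \cite{busoni}. To our knowledge, the least action compatible with a given barrier height, depth and quartic coupling has not been determined.

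In this paper we determine it, for any number of fields. The barrier height must be taken at the lowest pass out of the false vacuum. The least action is then that of the quartic potential of one field. This action is known numerically \cite{adams,sarid} and through expansions \cite{matteini}. We prove a rational lower bound on it which is exact in the thin-wall limit and about $8\%$ below the published numerical value in the opposite limit. For this potential the new bound exceeds those of Refs.\ \cite{st,brown} at every value of $\delta/\epsilon$.

Section \ref{model} describes the model and states the result. The proof occupies Sections \ref{reduction} and \ref{closed}. The $Z_2$-symmetric and $Z_2$-asymmetric singlet potentials are treated in Sections \ref{z2} and \ref{noz2}, and Section \ref{summary} collects the conclusions.

\section{The singlet model and its unstable vacuum}
\label{model}

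We shift $S$ so that it vanishes in the EW vacuum, and write $\Phi^\dagger\Phi=\phi^2/2$ for the doublet. The most general renormalizable potential is then
\begin{equation}
V=\frac{\lambda}{4}(\phi^2-v^2)^2+\frac12(\phi^2-v^2)(a_1S+a_2S^2)+\frac12m^2S^2+b_3S^3+b_4S^4 ,
\label{pot}
\end{equation}
with $v=246$ GeV. We impose $\lambda>0$, $b_4>0$ and $a_2>-2\sqrt{\lambda b_4}$, so that $V$ grows in all directions. Completing the square gives
\begin{equation}
V=\frac{\lambda}{4}\left[\phi^2-D(S)\right]^2+\overline W(S),
\label{square}
\end{equation}
where
\begin{equation}
D=v^2-\frac{a_1S+a_2S^2}{\lambda},\qquad
\overline W=\frac12\bar m^2S^2-\frac13gS^3+\frac14\bar\lambda S^4 ,
\end{equation}
\begin{equation}
\bar m^2=m^2-\frac{a_1^2}{2\lambda},\qquad
g=\frac{3a_1a_2}{2\lambda}-3b_3,\qquad
\bar\lambda=4b_4-\frac{a_2^2}{\lambda}.
\end{equation}
The physical masses obey $m_h^2m_s^2=2\lambda v^2\bar m^2$, so we take $\bar m^2>0$. The curve $\phi^2=D(S)$ is the one used in Ref.\ \cite{ekr} to classify the minima.

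\subsection{Quartic coupling, depth and barrier}

Our argument is not specific to Eq.\ \eqref{pot}. Let $\chi\in\mathbb R^N$ denote canonically normalized real fields, and let $V(\chi)$ be four times continuously differentiable, with a false vacuum $\chi_F$ at which $V=0$. We call three positive numbers $(\Lambda,\delta,\epsilon)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $\dfrac{d^4}{d\tau^4}V(\chi+\tau n)\le6\Lambda$ for every $\chi$ and every unit vector $n$;
\item[(ii)] $V\ge-\epsilon$ everywhere;
\item[(iii)] every continuous path from $\chi_F$ to a point with $V<0$ contains a point with $V\ge\delta$.
\end{itemize}
For a renormalizable potential with quartic part $V_4$, condition (i) reads $V_4(\chi)\le\Lambda|\chi|^4/4$. The best choice of $\epsilon$ is the depth of the global minimum, and the best choice of $\delta$ is the height of the lowest pass. If $V\to\infty$ at large fields and this height is positive, it is the value of $V$ at a stationary point, by the mountain pass theorem \cite{ar}. The smallest positive stationary value of $V$ is then an admissible $\delta$, even when one does not know which saddle connects which minima.

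For SM+S the best values can be written down. Maximizing $\lambda p^2+2a_2p(1-p)+4b_4(1-p)^2$ over $0\le p\le1$ gives
\begin{equation}
\Lambda=
\begin{cases}
\max(\lambda,4b_4), & a_2\le\max(\lambda,4b_4),\\[1mm]
\dfrac{a_2^2-4\lambda b_4}{2a_2-\lambda-4b_4}, & \text{otherwise}.
\end{cases}
\label{Lam}
\end{equation}
The other two follow from
\begin{equation}
W(S)=\min_\Phi V=\overline W(S)+\frac{\lambda}{4}\left[\min(D(S),0)\right]^2 ,
\label{W}
\end{equation}
which equals $\overline W$ where $D\ge0$ and $V(\phi=0,S)$ where $D\le0$. Clearly $\epsilon=-\min W$. Any path in field space projects to a path in $S$ along which $W\le V$. Conversely, any path in $S$ lifts through $\phi^2=\max(D,0)$ to a path along which $V=W$. Hence $\delta$ is the maximum of $W$ between $S=0$ and the place where $W$ first turns negative. If $W$ turns negative on both sides, the smaller maximum is taken. Only a quadratic and a cubic equation have to be solved.

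\subsection{The bounce action}

Consider configurations on $\mathbb R^4$ with $\chi-\chi_F\in L^4$, $\nabla\chi\in L^2$ and $V(\chi)\in L^1$. Define
\begin{equation}
K=\int|\nabla\chi|^2\,d^4x,\qquad I=-\int V(\chi)\,d^4x,\qquad
B[V]=\inf_{I>0}\frac{K^2}{16I}.
\label{Bdef}
\end{equation}
The Euclidean action is $K/2-I$. Every bounce satisfies the scaling identity $K=4I$, so its action is $K/4=K^2/(16I)\ge B[V]$. A lower bound on $B[V]$ therefore applies to all bounces, whatever their symmetry or their path in field space.

We use two published facts. First, for a quartic polynomial potential bounded from below, with a nondegenerate local minimum that is not global, the infimum in Eq.\ \eqref{Bdef} is attained by a bounce \cite{cgm,brezislieb}. Thus $B[V]$ is the tunnelling exponent. This covers SM+S, because replacing the doublet by its modulus $\phi$ does not increase $K$. Second, for one field the minimizing bounce is spherically symmetric, lies strictly between the two minima, and approaches the false vacuum exponentially \cite{cgm,berlions}.

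\subsection{The lifetime bound}

Given $(\Lambda,\delta,\epsilon)$, define the single-field potential $U$ by
\begin{equation}
U(0)=0,\qquad U'(u)=\Lambda\,u\,(u-\rho c)(u-c),
\label{U}
\end{equation}
where $c>0$ and $0<\rho<1/2$ are fixed by
\begin{equation}
U(\rho c)=\frac{\Lambda c^4}{12}\rho^3(2-\rho)=\delta,\qquad
U(c)=-\frac{\Lambda c^4}{12}(1-2\rho)=-\epsilon .
\label{de}
\end{equation}
The solution is unique, because
\begin{equation}
\frac{\delta}{\epsilon}=\frac{\rho^3(2-\rho)}{1-2\rho}
\label{rho}
\end{equation}
increases from $0$ to $\infty$ on this interval. Rescaling $u$ by $c$ in Eq.\ \eqref{Bdef} shows that $B[U]=F(\delta/\epsilon)/\Lambda$, with $F$ a function of one variable.

Our main result is the following. \emph{For any number of fields and any admissible $(\Lambda,\delta,\epsilon)$,}
\begin{equation}
\boxed{\;B[V]\ \ge\ \frac{F(\delta/\epsilon)}{\Lambda}\ \ge\ \frac{F_-(\rho)}{\Lambda},\qquad
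F_-(\rho)=\frac{64\pi^2}{3}\,\frac{\rho(1-\rho)(2-\rho)^3}{(3-2\rho)^2(1-2\rho)^3}\;}
\label{main}
\end{equation}
\emph{with $\rho$ given by Eq.\ \eqref{rho}.}

The first inequality cannot be improved for any triple, since $V=U$ saturates it. For $\Lambda\ge\lambda$ it is also saturated within SM+S. One takes $a_1=a_2=0$ and $\overline W=U$, and lets $S$ tunnel at fixed $\phi=v$.

\section{Reduction to a single field}
\label{reduction}

To prove the first inequality in Eq.\ \eqref{main}, we construct a map from field space to the interval $[0,c]$ which increases neither distances nor the potential.

Write $\alpha=\rho c$. The function $U$ rises strictly from $0$ to $\delta$ on $[0,\alpha]$, and falls strictly from $\delta$ to $-\epsilon$ on $[\alpha,c]$. We denote the two inverse branches by
\begin{equation}
u_-:[0,\delta)\to[0,\alpha),\qquad u_+:[-\epsilon,\delta)\to(\alpha,c].
\end{equation}
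Let $\mathcal A$ be the connected component of the open set $\{V<\delta\}$ that contains $\chi_F$, and let $\mathcal C$ be the rest of that set. Since $\mathcal A$ is path connected, condition (iii) gives $V\ge0$ on $\mathcal A$.

\subsection{The width of the barrier}

We first show that the barrier of $V$ is nowhere thinner than that of $U$:
\begin{equation}
|p-q|\ \ge\ u_+(V(q))-u_-(V(p))\qquad\text{for all }p\in\mathcal A,\ q\in\mathcal C.
\label{width}
\end{equation}
The argument counts sign changes, as in the classical comparison theorems of Chebyshev and Kolmogorov.

Put $u_1=u_-(V(p))$ and $u_2=u_+(V(q))$. Suppose that Eq.\ \eqref{width} fails, so that $|p-q|=\vartheta(u_2-u_1)$ with $0<\vartheta<1$. The numbers $\tau_i=\alpha+\vartheta(u_i-\alpha)$ satisfy
\begin{equation}
0\le u_1<\tau_1<\alpha<\tau_2<u_2\le c,\qquad \tau_2-\tau_1=|p-q|.
\end{equation}
Parametrize the straight line through $p$ and $q$ by arc length as $\gamma(\tau)$, with $\gamma(\tau_1)=p$ and $\gamma(\tau_2)=q$, and set
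\begin{equation}
G(\tau)=V(\gamma(\tau))-U(\tau),\qquad 0\le\tau\le c .
\end{equation}
Recalling that $U\le\delta$ on $[0,c]$, we can fix the sign of $G$ at five points.
\begin{itemize}
\item For $i=1,2$ we have $G(\tau_i)=U(u_i)-U(\tau_i)<0$, because $\tau_i$ is closer to the top of the barrier than $u_i$.
\item The points $p$ and $q$ lie in different components of $\{V<\delta\}$. Hence $V(\gamma(\sigma_1))\ge\delta$ for some $\sigma_1\in(\tau_1,\tau_2)$, and $G(\sigma_1)\ge0$.
\item Condition (ii) gives $G(c)\ge0$.
\item There is a $\sigma_0\in[0,\tau_1)$ with $G(\sigma_0)\ge0$. Indeed, if $V(\gamma(\tau))\ge\delta$ somewhere in this interval, that point will do. If not, $\gamma(0)$ belongs to $\mathcal A$, and $G(0)=V(\gamma(0))\ge0$.
\end{itemize}
At the ordered points $(x_0,\dots,x_4)=(\sigma_0,\tau_1,\sigma_1,\tau_2,c)$, form the fourth divided difference
\begin{equation}
G[x_0,\dots,x_4]=\sum_{j=0}^4\frac{G(x_j)}{\prod_{i\ne j}(x_j-x_i)} .
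\end{equation}
The denominators have signs $+,-,+,-,+$. All terms are therefore nonnegative, and two are positive. By the mean value theorem for divided differences, however, the sum equals $G''''(\tau)/24$ for some $\tau$. This is at most zero, by condition (i) and $U''''=6\Lambda$. The contradiction proves Eq.\ \eqref{width}.

\subsection{Comparison of the actions}

Using the formula of McShane's extension theorem \cite{mcshane}, we define
\begin{equation}
\psi(\chi)=\min\Big\{c,\ \inf_{p\in\mathcal A}\big[u_-(V(p))+|\chi-p|\big]\Big\}.
\end{equation}
This function takes values in $[0,c]$ and vanishes at $\chi_F$. It satisfies
\begin{equation}
|\psi(\chi)-\psi(\chi')|\le|\chi-\chi'|,\qquad U(\psi(\chi))\le V(\chi).
\label{map}
\end{equation}
The first property follows from the triangle inequality. For the second there are three cases.
\begin{itemize}
\item If $V(\chi)\ge\delta$, it holds because $U\le\delta$ on $[0,c]$.
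\item If $\chi\in\mathcal A$, the choice $p=\chi$ gives $0\le\psi(\chi)\le u_-(V(\chi))$, and $U$ increases on this range.
\item If $\chi\in\mathcal C$, Eq.\ \eqref{width} gives $u_+(V(\chi))\le\psi(\chi)\le c$, and $U$ decreases on this range.
\end{itemize}

Now take any configuration $\chi(x)$ with $I>0$, and put $u(x)=\psi(\chi(x))$. By Eq.\ \eqref{map}, $u\le|\chi-\chi_F|$, $|\nabla u|\le|\nabla\chi|$ almost everywhere, and $U(u)\le V(\chi)$. The negative part of $U(u)$ is bounded by $\epsilon$ and is supported on the set $\{u>\alpha\}$, which has finite volume. Hence $U(u)$ is integrable, and $u$ is an allowed configuration for the potential $U$. Its $K$ is no larger than that of $\chi$, and its $I$ is no smaller. Eq.\ \eqref{Bdef} gives $B[V]\ge B[U]$, as claimed.

An admissible triple stays admissible when $\delta$ is lowered. Applying the result to $V=U$ therefore shows that $F$ is nondecreasing.

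\subsection{Gauge fields and finite temperature}

Gauge field configurations cannot evade the bound. A connected gauge group leaves $\mathcal A$, and hence $\psi$, invariant, so $|\nabla\psi(\chi)|$ is bounded by the norm of the covariant derivative of $\chi$. The Yang--Mills action is nonnegative and scale invariant in four dimensions. A bounce thus still obeys $K=4I$, with covariant derivatives in $K$, and its action is at least $K^2/(16I)$.

The map $\psi$ also does not depend on the dimension of space. For a thermal bubble, $K^2/(16I)$ is replaced by $K^{3/2}/(3\sqrt{6I})$, with integrals over $\mathbb R^3$. The bubble energy for any potential obeying (i)--(iii) is therefore at least that for $U$.

\section{The single-field action in closed form}
\label{closed}

We now prove the second inequality in Eq.\ \eqref{main}. Set $\Lambda=c=1$ and $t=1-2\rho$. The minimizing bounce $u(r)$ satisfies $0<u<1$, $u'(0)=0$ and
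\begin{equation}
u''+\frac3r u'=u(1-u)(\rho-u),\qquad
F=\frac K4=\int_0^\infty\mathcal L\,dr,\quad \mathcal L=\frac{\pi^2}{2}r^3u'^2 .
\label{ode}
\end{equation}
We will bound $\mathcal L$ from below by a total derivative. The way $r$ is eliminated was suggested by Espinosa's tunnelling potential \cite{espinosa}, but the derivation uses only Eq.\ \eqref{ode}.

\subsection{A differential inequality}

Introduce
\begin{equation}
\xi=-\frac{u'}{u(1-u)},\qquad X=\xi^2,\qquad \eta=X-\rho .
\end{equation}
Since $u''=u(1-u)[-\xi'+(1-2u)X]$, the equation of motion becomes
\begin{equation}
\xi'+\frac{3\xi}{r}=(1-u)\,\eta+u\,(t-\eta).
\label{xi}
\end{equation}
At $r=0$ we have $\eta=-\rho$. At large $r$, Eq.\ \eqref{ode} is the free equation of mass $\sqrt\rho$ with an exponentially small correction to the mass. Thus $u$ and $u'$ agree with a multiple of $K_1(\sqrt\rho\,r)/r$ and its derivative, up to exponentially small relative errors, where $K_1$ is the modified Bessel function. It follows that
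\begin{equation}
\xi=\sqrt\rho+\frac{3}{2r}+O(r^{-2}),\qquad \eta=\frac{3\sqrt\rho}{r}+O(r^{-2}).
\label{asym}
\end{equation}
So $\eta$ has a last zero $r_1>0$, and $\eta$ and $\xi$ are positive for $r>r_1$. On this range define, for a constant $0<k<2$,
\begin{equation}
w=\eta^{1/k},\qquad y=w\,\frac{1-u}{u}.
\end{equation}
Then $y\to0$ as $r\to r_1$. Also $y\to\infty$ as $r\to\infty$, because $w$ decays as a power while $u$ decays exponentially.

Differentiating, and using Eq.\ \eqref{xi}, we find
\begin{equation}
\frac{y'}{y}=\frac{2\xi\xi'}{k\eta}+\xi=\frac{2\xi}{k\eta}\left(H-\frac{3\xi}{r}\right),
\end{equation}
where
\begin{equation}
H=(1-u)P+uR,\qquad P=\Big(1+\frac k2\Big)\eta,\qquad R=t-\Big(1-\frac k2\Big)\eta .
\end{equation}
For every $\omega>0$ one has $\omega^3(H-\omega)\le27H_+^4/256$, where $H_+=\max(H,0)$. Taking $\omega=3\xi/r$ gives
\begin{equation}
\frac{y'}{y}\le\frac{r^3H_+^4}{128\,k\eta X}.
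\end{equation}
From $1-u=uy/w$ we have $H=u(yP+wR)/w$ and $\mathcal L=\pi^2r^3Xu^4y^2/(2w^2)$. Eliminating $r^3u^4$ yields
\begin{equation}
64\pi^2\,yy'\ \le\ \mathcal L\,\frac{(yP+wR)_+^4}{k\eta X^2w^2}\ \le\ \mathcal L\left(y\,f_1^{1/4}+f_2^{1/4}\right)^4 ,
\label{diffineq}
\end{equation}
where
\begin{equation}
f_1=\frac{P^4}{k\eta X^2w^2},\qquad f_2=\frac{w^2R_+^4}{k\eta X^2}
\end{equation}
are functions of $\eta$ alone.

\subsection{Choice of the exponent}

The logarithmic derivatives of these functions are
\begin{equation}
\frac{d\ln f_1}{d\ln\eta}=3-\frac2k-\frac{2\eta}{\rho+\eta},\qquad
\frac{d\ln f_2}{d\ln\eta}=\frac2k-1-\frac{2\eta}{\rho+\eta}-\frac{(4-2k)\eta}{R}.
\label{logder}
\end{equation}
The second formula applies where $R>0$, and $f_2$ vanishes elsewhere. Both expressions decrease strictly with $\eta$, so a zero of either one is the global maximum of the corresponding $f_i$. Choose
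\begin{equation}
k=\frac{2(1-\rho)}{2-\rho},\qquad \eta_*=\rho t .
\end{equation}
At $\eta=\eta_*$ we have
\begin{equation}
X=2\rho(1-\rho),\qquad P=\frac{3-2\rho}{2-\rho}\,\rho t,\qquad R=kt .
\label{star}
\end{equation}
The two expressions in Eq.\ \eqref{logder} then equal $(1-2\rho-t)/(1-\rho)$ and $(1-t-2\rho)/(1-\rho)$, and both vanish. Thus $f_1$ and $f_2$ take their maxima at the same point $\eta_*$.

With $C_i=f_i(\eta_*)^{1/4}$, Eq.\ \eqref{diffineq} gives $\mathcal L\ge64\pi^2yy'/(C_1y+C_2)^4$ for $r>r_1$. The right-hand side is a total derivative, whether or not $y$ is monotonic. Hence
\begin{equation}
F\ \ge\ 64\pi^2\int_0^\infty\frac{y\,dy}{(C_1y+C_2)^4}
=\frac{32\pi^2}{3C_1^2C_2^2}
=\frac{32\pi^2}{3}\,\frac{k\eta X^2}{P^2R^2}\bigg|_{\eta_*}.
\end{equation}
Inserting Eq.\ \eqref{star} turns the last expression into $F_-(\rho)$. This completes the proof of Eq.\ \eqref{main}.

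\subsection{Comparison with earlier estimates}

Eqs.\ \eqref{tw} and \eqref{rho} give
\begin{equation}
\frac{F_-(\rho)}{\Lambda B_{\rm tw}}=\frac{1-\rho}{32\rho^8(3-2\rho)^2}.
\end{equation}
This ratio decreases on $0<\rho<1/2$ and tends to $1$ as $\rho\to1/2$. Therefore $B[V]\ge B_{\rm tw}$ for every admissible triple, with no assumption about the thickness of the wall. It also shows that $F_-$ is asymptotically exact in the thin-wall limit. In the opposite limit $F_-\simeq512\pi^2\rho/27\simeq187\rho$, while the numerical result of Ref.\ \cite{sarid} corresponds to $F\simeq204\rho$.

The factor $(2-\rho)^3/(3-2\rho)^2$ decreases to $27/32$ on the same interval, which gives the simpler bound
\begin{equation}
F\ \ge\ F_-\ \ge\ \frac{18\pi^2\rho(1-\rho)}{(1-2\rho)^3}.
\label{simple}
\end{equation}
Even this exceeds the earlier lower bounds for the potential $U$. That of Ref.\ \cite{st} equals $216\rho/[(2-\rho)t]$, which is smaller because $(1-\rho)(2-\rho)\ge2t^2$. For that of Ref.\ \cite{brown}, note that
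\begin{equation}
U=\frac{\rho}{2}u^2(1-u)^2-\frac{t}{12}(4u^3-3u^4)\le\frac{\rho}{2}u^2(1-u)^2
\end{equation}
on $[0,1]$. Thus $\sigma_{\min}\le\sqrt\rho/6$, and the bound is at most $18\pi^2\rho^2/t^3$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\rho$ & $\delta/\epsilon$ & Thin wall, Eq.\ \eqref{tw} & Bound of \cite{st} & $F_-$, Eq.\ \eqref{main} & Fit of \cite{sarid}\\
\hline
0.10 & 0.0024 & $9\times10^{-5}$ & 14.2 & 32.4 & 34.3\\
0.20 & 0.024 & 0.093 & 40.0 & 134.6 & 139\\
0.29 & 0.0993 & 6.6 & 87.2 & 499.6 & 507\\
0.40 & 0.512 & 904 & 270 & 5345 & 5365\\
\hline
\end{tabular}
\caption{\small Values of $\Lambda B$ for the potential $U$ according to four formulas. The last column evaluates Sarid's fit to the numerical action, whose quoted accuracy is $1\%$. The fit is not used in any proof.}
\label{tab}
\end{table}

Some values are listed in Table \ref{tab}. Its third row and the monotonicity of $F$ give a simple criterion, valid for any number of fields:
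\begin{equation}
\frac{\delta}{\epsilon}\ge0.1\quad\Longrightarrow\quad B>\frac{499}{\Lambda}.
\label{crit}
\end{equation}

\section{$Z_2$-symmetric potential with no singlet VEV}
\label{z2}

For $a_1=b_3=0$ the singlet does not mix with the doublet, and $m=m_s$. There is a deeper minimum at $\phi=0$ when
\begin{equation}
a_2v^2-m_s^2>2\sqrt{\lambda b_4}\,v^2 .
\label{meta}
\end{equation}
This implies $\bar\lambda<0$. It also implies $a_2m_s^2<v^2(a_2^2-4\lambda b_4)$, which says that the maximum of $\overline W$, at $S^2=m_s^2/|\bar\lambda|$, lies in the region $D>0$. Beyond this maximum $W$ falls to the minimum of $V(0,S)$. Hence
\begin{equation}
\delta=\frac{\lambda m_s^4}{4(a_2^2-4\lambda b_4)},\qquad
\epsilon=\frac{(a_2v^2-m_s^2)^2-4\lambda b_4v^4}{16b_4}.
\label{z2de}
\end{equation}
Together with Eqs.\ \eqref{Lam}, \eqref{rho} and \eqref{main}, these give an algebraic lower bound on $B$ throughout the region \eqref{meta}, although the valley between the minima is an arc of an ellipse.

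As an illustration of the formulas, leaving dark matter constraints aside, take $\lambda=0.13$, $a_2=1$ and $b_4=1/4$, so that $\Lambda=1$. The EW vacuum is metastable for $m_s$ below about $197$ GeV. In this range $\delta/\epsilon$ increases with $m_s$, and it equals $0.104$ at $m_s^2=0.4v^2$. By Eq.\ \eqref{crit}, $B>499$ for all metastable cases with $m_s\ge156$ GeV.

The bound of Ref.\ \cite{st} does not establish this. For $m_s^2=0.4v^2$, the point $\phi=0.3v$, $S^2=0.35v^2$ has $V\simeq-0.0317v^4$ and squared distance $0.84v^2$ from the vacuum. Thus $\lambda_{\rm cr}>0.179$ and $24/\lambda_{\rm cr}<135$.

\section{$Z_2$-asymmetric potential}
\label{noz2}

Eq.\ \eqref{main}, with the inputs from Eqs.\ \eqref{Lam} and \eqref{W}, applies to every metastable point of the general model. More can be said for the class studied in Ref.\ \cite{gkr}, where both minima break the EW symmetry.

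\subsection{Two minima with nonzero doublet VEV}

Let the deeper minimum lie at $(\phi,S)=(v',c)$ with $v'>0$. We may take $c>0$ by changing the sign of $S$. Suppose that $D>0$ on $[0,c]$. This is automatic for $a_2\ge0$, since $D$ is then concave and positive at both ends.

Both $S=0$ and $S=c$ are local minima of $\overline W$. Hence $\bar\lambda>0$, and $\overline W$ has the form \eqref{U} with $\bar\lambda$ in place of $\Lambda$. By Eq.\ \eqref{W}, its barrier and depth are those of $V$. The action is then confined to the interval
\begin{equation}
\frac{F(\delta/\epsilon)}{\bar\lambda}\ \le\ B\ \le\ (1+\kappa^2)^2\,\frac{F(\delta/\epsilon)}{\bar\lambda},\qquad
\kappa=\max\left\{\frac{|a_1|}{2\lambda v},\ \frac{|a_1+2a_2c|}{2\lambda v'}\right\}.
\label{two}
\end{equation}

For the lower bound, we drop the doublet gradient from $K$ and use $V\ge\overline W(S)$. This is a single-field reduction in the spirit of Ref.\ \cite{mow}. For the upper bound, we take $S(x)$ to be the bounce of $\overline W$ and set $\phi=\sqrt{D(S)}$. This leaves $I$ unchanged and multiplies $K$ by at most $1+\max[(\sqrt D)']^2$. Now
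\begin{equation}
(\sqrt D)''=\frac{2DD''-D'^2}{4D^{3/2}},
\end{equation}
and the numerator is constant because $D$ is quadratic. The slope of $\sqrt D$ is therefore monotonic, and its largest modulus on $[0,c]$ is the endpoint value $\kappa$. This proves Eq.\ \eqref{two}.

Since $\bar\lambda\le4b_4\le\Lambda$, the lower bound sharpens Eq.\ \eqref{main} for this class. The coupling that belongs in the thin-wall formula is here $\bar\lambda=4b_4-a_2^2/\lambda$, up to the factor $(1+\kappa^2)^2$. For $\kappa\le0.2$ the two sides of Eq.\ \eqref{two} differ by less than $9\%$.

\subsection{Failure of the straight-line barrier}

Let $\delta_{\rm line}$ be the maximum of $V$ on the segment joining the minima in the $(\phi,S)$ plane, as in Ref.\ \cite{gkr}. We show that for every $n\ge1$ there are tree-level potentials with the observed $v$ and $m_h$, no singlet-doublet mixing and small quartic couplings, for which
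\begin{equation}
\delta_{\rm line}/\epsilon>n\qquad\text{and}\qquad B<120 .
\label{counter}
\end{equation}

Take $\lambda=m_h^2/(2v^2)\simeq0.13$, $a_1=0$ and $0<a_2\le0.04$. Set
\begin{equation}
c^2=\frac{3\lambda v^2}{4a_2},\qquad \bar\lambda=\frac{a_2^2}{3\lambda(1+n)},\qquad \rho=\frac{\bar\lambda}{2},
\end{equation}
and fix the remaining parameters by
\begin{equation}
m^2=\bar\lambda\rho c^2,\qquad g=-3b_3=\bar\lambda(1+\rho)c,\qquad 4b_4=\bar\lambda+\frac{a_2^2}{\lambda}.
\end{equation}
Then $b_4<0.004$ and $\overline W'=\bar\lambda S(S-\rho c)(S-c)$. Since $D(c)=v^2/4$, the true vacuum lies at $(v/2,c)$, with
\begin{equation}
\epsilon<\frac{\bar\lambda c^4}{12}=\frac{\lambda v^4}{64(1+n)} .
\end{equation}
At the midpoint $(3v/4,c/2)$ of the segment, $\phi^2-D=-v^2/4$. Eq.\ \eqref{square} then gives $\delta_{\rm line}\ge\lambda v^4/64-\epsilon>n\epsilon$.

To bound the action, insert $\phi=v$ and $S=Ae^{-r^2/\ell^2}$, with $A=27m^2/(4g)$, into Eq.\ \eqref{Bdef}. The Gaussian integrals are
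\begin{equation}
K=\pi^2\ell^2A^2,\qquad
I=\pi^2\ell^4\left(\frac{gA^3}{27}-\frac{m^2A^2}{8}-\frac{b_4A^4}{16}\right)
=\frac{\pi^2\ell^4A^2}{16}\left(2m^2-b_4A^2\right).
\end{equation}
Since $A^2/m^2=729/[32(1+\rho)^2]<23$, we have $I>0$ and
\begin{equation}
B\le\frac{\pi^2A^2}{2m^2-b_4A^2}<\frac{23\pi^2}{2-23b_4}<120 .
\end{equation}
This proves Eq.\ \eqref{counter}.

The singlet in these examples is very light. For $n=1$ and $a_2=0.004$ its mass is about $18$ MeV, and a long lifetime would require $B\gtrsim330$. This point passes the straight-line test, but its vacuum is short-lived. The segment climbs the side of a curved valley, while the field escapes over a much lower pass.

\section{Summary}
\label{summary}

We have replaced the thin-wall, straight-line estimate of the vacuum lifetime in SM+S by an inequality that holds for any number of scalar fields. The main points are as follows.

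\begin{itemize}
\item For a given largest quartic coupling $\Lambda$, pass height $\delta$ and depth $\epsilon$, the single-field quartic potential has the least bounce action. No better bound can be formed from these three numbers.

\item That action obeys the closed-form bound in Eq.\ \eqref{main}. In particular, the thin-wall formula is always a lower bound, and $\delta/\epsilon\ge0.1$ guarantees $B>499/\Lambda$.

\item For SM+S all inputs are algebraic. When the two minima are joined by a valley on which the EW symmetry stays broken, Eq.\ \eqref{two} bounds the action from both sides. The barrier along the straight line cannot be used in place of $\delta$.

\item Eq.\ \eqref{main} gives a sufficient condition for longevity, and a point that fails it may still be long-lived. It concerns the semiclassical exponent in flat space. We have not bounded the prefactor. The one-loop effective potential need not satisfy conditions (i) and (ii), so instabilities generated by running at high scales must be checked separately.
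\end{itemize}

\end{document}
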